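# Exact attractors of the geometric renormalization flow of scale-free networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Networks embedded in a hidden metric space look self-similar when neighbouring nodes are merged. The accepted explanation is that the $\mathbb S^1$ model reproduces itself under this transformation, but that argument truncates an expansion whose parameter is not small. Here we find the limit of the flow rigorously, for every degree exponent $\gamma>2$ and geometric coupling $\beta>1$. The flow leaves the $\mathbb S^1$ family and ends in one of five families of attractors. We obtain the average degree with its amplitude and logarithmic corrections and, where it grows, the limiting degrees, clustering and finite-size scaling. The growing phase stays scale-free only if $\gamma<\beta+1$, and a supernode then carries infinitely many hidden variables. Beyond this line the degrees concentrate around their mean, and their fluctuations change from stable to Gaussian at a new boundary, $\gamma=1+2\beta^2/(3\beta-2)$.

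## I. Introduction

A coarse-graining rule is understood once we know where its repeated application leads. Since Kadanoff's block spins [1], attractors have told us which features of a system matter at large scales. They can be hard to guess from a few steps, because a feature that fades slowly looks like one that is conserved.

For complex networks, García-Pérez, Boguñá and Serrano [2] defined a block transformation in the latent geometry of the $\mathbb S^1$ model [3]. They argued that the model keeps its form, and they derived a phase diagram under a power-law ansatz. In that diagram the average degree scales with the block size $r$ as $r^\nu$, where $\nu=2/\min(\gamma-1,\beta)-1$, and scale-freeness survives for $\gamma<2\beta+1$. The scheme has since been reversed using stable laws [4], extended to $\beta\le1$ [5], and studied numerically at finite size [6]. Its approximate invariance remains the working theory [7,8].

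Exact results exist for aggregation without geometry. Garuccio, Lalli and Garlaschelli [9] identified the connection law $1-e^{-\delta zz'}$ with stable weights $z$ as an invariant ensemble. In the closest rigorous work, Avena, Garlaschelli, Hazra and den Hollander [10] proved that this ensemble and the Erdős–Rényi graph attract suitably diluted non-spatial graphs. The finiteness of a moment of the weights decides between the two, and the same criterion will reappear below. Their heavy-tailed theorem requires $-\ln(1-p)$ to be a product of powers of the weights up to a bounded error, which excludes the $\mathbb S^1$ law. They leave other heavy-tailed kernels open.

In this work we solve the geometric flow itself, with no truncation, ansatz or dilution. We confirm the exponent $\nu$ where it is positive, identify the attractors, and correct several other parts of the phase diagram. The proofs are in the appendices.

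## II. The exact connection law of supernodes

Place $N$ nodes independently and uniformly on a circle of length $N$. Independently, give them i.i.d. positive hidden degrees with
$$\mathbb P(\kappa>t)\sim t^{-\alpha},\qquad \alpha=\gamma-1 .$$
Nodes $u,v$ at distance $d_{uv}$ are linked independently with probability $f\big(d_{uv}/(\mu\kappa_u\kappa_v)\big)$. The $\mathbb S^1$ model has $f(y)=1/(1+y^\beta)$. To see what is universal, we allow any continuous nonincreasing $f:(0,\infty)\to(0,1)$ with $f(0^+)=1$ and $f(y)\sim y^{-\beta}$ at infinity.

Label the nodes cyclically from a uniformly chosen one and cut them into $n=N/r$ blocks of $r$ consecutive nodes. Each block is a supernode. Supernodes $I\ne J$ are linked, written $I\leftrightarrow J$, if some link joins their members. Thus $l$ steps of resolution two amount to one step with $r=2^l$.

We write $k$ for the degree of supernode $0$ and $\langle k\rangle$ for its expectation. Unless stated otherwise, $\alpha,\beta>1$ and $\mu>0$ are fixed, and limits are taken along any sequence with $r\to\infty$ and $n\to\infty$.

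Two scales organize the flow:
$$a=\begin{cases}r^{1/\alpha},&\alpha<\beta,\\ (r\ln r)^{1/\beta},&\alpha=\beta,\\ (r\langle\kappa^\beta\rangle)^{1/\beta},&\alpha>\beta,\end{cases}\qquad\qquad L=\frac{\mu a^2}{r}.\tag{1}$$
The first is the typical hidden degree of a block. The second is the range of its links, measured in blocks.

Give node $u$ the weight $w_u=(\kappa_u/a)^\beta$. Let $w^I=(w^I_1\ge w^I_2\ge\dots)$ list the weights in block $I$, and let $z_I$ be their sum. Two blocks whose members are all at mutual distance $xrL$ are linked with probability exactly
$$P(x;w,w')=1-\exp\Big[-\sum_{i,j}\varphi(w_iw'_jx^{-\beta})\Big],\qquad \varphi(t)=-\ln\big[1-f(t^{-1/\beta})\big].\tag{2}$$
The function $\varphi$ is continuous, and $\varphi(t)\sim t$ as $t\to0$.

For the $\mathbb S^1$ model, $\varphi(t)=\ln(1+t)$. Since $1+\sum t_i\le\prod(1+t_i)\le e^{\sum t_i}$,
$$\frac{t}{1+t}\le P(x;w,w')\le1-e^{-t},\qquad t=zz'x^{-\beta}.\tag{3}$$
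The approximation of Ref. [2] replaces $P$ by the lower bound. This is accurate for $t\ll1$, but at the typical link range $t$ is of order one.

## III. Attractors of the flow

### A. Growing connectivity

The range $L$ diverges exactly when $\min(\alpha,\beta)<2$ or $\alpha=\beta=2$. Two limiting connection laws occur.

* For $\alpha<\beta$ we have the *hub attractor*. Each supernode carries an independent copy of the Poisson process $\xi=(\xi_1>\xi_2>\dots)$ that has on average $t^{-\alpha/\beta}$ points above $t$. Its connection law is $P_*(x;\xi,\xi')=P(x;\xi,\xi')$.
* For $\alpha\ge\beta$ we have the *homogeneous attractor*, $P_*(x)=1-e^{-x^{-\beta}}$, which does not depend on $\xi,\xi'$. It is the spatial counterpart of the Erdős–Rényi limit of Ref. [10].

Both laws are reproduced when $b$ supernodes at one location are merged and lengths are divided by $b^{2/\min(\alpha,\beta)}$. For the first, this holds because $b$ superposed copies of $\xi$ have the law of $b^{\beta/\alpha}\xi$.

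Let $F$ be a graph on $\{0,\dots,h\}$. Let $X_F(I)$ count the injective maps from its vertices to supernodes that send $0$ to $I$ and edges to links. Let $\mathcal C_T$ be the circle of length $T$, or the line if $T=\infty$, with distance $|x-y|$.

**Theorem 1.** *Suppose that $L\to\infty$ and $n/L\to T\in(0,\infty]$.*

*(a) The average degree satisfies*
$$\frac{\langle k\rangle}{L}\to A(T)=2\int_0^{T/2}\mathbb E P_*(x;\xi,\xi')\,dx\in(0,\infty).\tag{4}$$

*(b) Take finitely many graphs $F$. If $T=\infty$, assume that in each one the vertex $0$ is adjacent to all others. Then, jointly in law and with $x_0=0$,*
$$\frac{X_F(0)}{L^h}\to\tau_F(\xi^0)=\int_{\mathcal C_T^h}\mathbb E\Big[\prod_{ij\in F}P_*(|x_i-x_j|;\xi^i,\xi^j)\,\Big|\,\xi^0\Big]dx_1\cdots dx_h .\tag{5}$$
*The empirical distribution of these counts over the supernodes converges in probability to the same law.*

*(c) Let $T=\infty$, and let $K$ be the limit of $k/L$. If $\alpha\ge\beta$, then $K$ equals the constant $K_0=2\Gamma(1-1/\beta)$. If $\alpha<\beta$, then*
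$$\mathbb P(K>t)\sim\big[2\Gamma(1-1/\alpha)\big]^\alpha\Big(\alpha\int_0^\infty y^{\alpha-1}f(y)\,dy\Big)\,t^{-\alpha}.$$

Taking $F$ to be an edge and a triangle gives the joint limit of the rescaled degree and the local clustering coefficient, which tends to $\tau_\triangle/K^2$. For $T=\infty$ these limits do not depend on $\mu$. For $\gamma<\beta+1$, the theorem proves that the distributions of rescaled degrees collapse onto a scale-free curve. For $\gamma\ge\beta+1$, it shows instead that $k/\langle k\rangle\to1$.

Equation (3) explains why the earlier approximation works well. The integrals of its two bounds over $x>0$ have ratio $\Gamma(1+1/\beta)>0.88$. Moreover, $z=\sum_i\xi_i$ is stable, with Laplace transform $\exp[-\Gamma(1-\alpha/\beta)s^{\alpha/\beta}]$. Its moment of order $1/\beta$ therefore gives, for the $\mathbb S^1$ model with $\alpha<\beta$,
$$\Gamma(1+1/\beta)A_0\le A(\infty)\le A_0,\qquad A_0=\frac{2\,\Gamma(1-\alpha/\beta)^{2/\alpha}\,\Gamma(1-1/\alpha)^2}{\Gamma(1-1/\beta)} .$$
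However, no other choice of hidden degree or connection function makes the approximation exact.

**Theorem 2.** *Let $\alpha<\beta$. There exist a function $g$ and a positive function $\tilde\kappa$ such that*
$$P_*(x;\xi,\xi')=g\Big(\frac{x}{\tilde\kappa(\xi)\tilde\kappa(\xi')}\Big)\quad\text{for all }x>0\text{, almost surely,}$$
*if and only if $f(y)=1-e^{-y^{-\beta}}$. For the $\mathbb S^1$ model and a given $\xi'$, the function $x\mapsto P_*(x;\xi,\xi')$ determines the whole sequence $\xi$.*

The exceptional law is that of Ref. [9]. Among the hub attractors it is reached only by starting from it.

### B. Bounded connectivity

In the rest of the plane $L$ stays bounded, and the limit is a random graph on $\mathbb Z$.

**Theorem 3.** *In the following cases, the links among any fixed finite set of supernodes converge in law to those of the stated graph, and $\langle k\rangle$ converges to its finite mean degree. Each of these graphs is invariant in law under blocking.*

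*(a) Let $\beta=2<\alpha$ and $\lambda=\mu\langle\kappa^2\rangle$. Links are independent, and sites at distance $j\ge1$ are linked with probability $1-(1-j^{-2})^{\lambda^2}$.*

*(b) Let $\alpha=2<\beta$. Take Poisson points $(x,\zeta)\in\mathbb R\times(0,\infty)$ of intensity $2\zeta^{-3}dx\,d\zeta$. Link them independently with probability $f\big(|x-x'|/(\mu\zeta\zeta')\big)$, and merge the points over each interval $[I,I+1)$. In this graph, adjacent sites are linked almost surely.*

*(c) Let $\alpha,\beta>2$. Only adjacent sites are linked, independently and with a probability $q\in(0,1)$. Here $q$ is the probability that some link passes over a given spacing in the original model on the line, with i.i.d. exponential spacings of mean one.*

The graph in (a) is self-similar long-range percolation, whose invariance and polynomially growing distances are known [11,12]. The graph in (b) comes from continuum scale-free percolation [13] with the lower cutoff on the weights removed. In case (c), Ref. [2] predicts a ring and a negative $\nu$. The true limit is a chain broken into finite pieces, and its average degree does not decay.

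The table collects the results, with $n/L\to\infty$ in the first three rows.

| Region | Attractor | Asymptotic $\langle k\rangle$ |
|---|---|---|
| $\gamma<\beta+1,\ \gamma<3$ | hub | $A(\infty)\,\mu\,r^{2/(\gamma-1)-1}$ |
| $\gamma=\beta+1\le3$ | homogeneous | $K_0\,\mu\,r^{2/\beta-1}(\ln r)^{2/\beta}$ |
| $\gamma>\beta+1,\ \beta<2$ | homogeneous | $K_0\,\mu\langle\kappa^\beta\rangle^{2/\beta}r^{2/\beta-1}$ |
| $\gamma>3,\ \beta=2$ | long-range percolation | $2\sum_{j\ge1}[1-(1-j^{-2})^{\lambda^2}]$ |
| $\gamma=3,\ \beta>2$ | blocked Poisson graph | a finite constant |
| $\gamma>3,\ \beta>2$ | broken chain | $2q$ |

At $(\gamma,\beta)=(3,2)$, where $\nu=0$, the average degree diverges as $2\sqrt\pi\,\mu\ln r$.

### C. The loss of scale-freeness

For $\gamma>\beta+1$ we can describe how the degree distribution collapses onto its mean. Define
$$\gamma_*=1+\frac{2\beta^2}{3\beta-2},\qquad \sigma_G=\sqrt{(2^{1/\beta}-1)\langle k\rangle},\qquad \sigma_S=\frac{\langle k\rangle\,r^{\beta/\alpha-1}}{\beta\langle\kappa^\beta\rangle}.$$
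Let $G$ be a standard Gaussian variable. For $\beta<\alpha<2\beta$, let $S$ be an independent, centred, totally right-skewed stable variable with $\mathbb P(S>t)\sim t^{-\alpha/\beta}$.

**Theorem 4.** *Consider the $\mathbb S^1$ model with $1<\beta<2$, $\alpha>\beta$ and $n/L\to\infty$.*

*(a) For every fixed $t>1$,*
$$\mathbb P\big(k>t\langle k\rangle\big)\sim\langle\kappa^\beta\rangle^{-\alpha/\beta}\;r^{1-\alpha/\beta}\,(t^\beta-1)^{-\alpha/\beta}.\tag{6}$$

*(b) There are deterministic $c_r\sim\langle k\rangle$ such that, in law,*
$$\frac{k-c_r}{\sigma_S}\to S\quad\text{if }\gamma<\gamma_*,\qquad\qquad \frac{k-c_r}{\sigma_G}\to G\quad\text{if }\gamma>\gamma_* .$$
*If $\gamma=\gamma_*$, then $\sigma_S/\sigma_G\to\rho\in(0,\infty)$ and $(k-c_r)/\sigma_G\to G+\rho S$.*

The tail in Eq. (6) keeps the original exponent at large $t$, but its amplitude vanishes along the flow. Part (b) reflects a competition between the fluctuations of a block's own weights and the randomness of its links.

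For $1<\beta<2$ we have $\beta+1<\gamma_*<3<2\beta+1$. The line $\gamma=2\beta+1$ of Ref. [2] is where the hidden sum $z$ becomes Gaussian. The actual degrees become Gaussian earlier, while the original hidden degrees still have infinite variance.

## IV. Applications

### A. Finite-size scaling

By Eq. (4), the link density $\langle k\rangle/n$ tends to $A(T)/T$, which falls from $1$ to $0$ as $T$ grows. By Eq. (5), the densities of all finite subgraphs also converge. The system size enters only through $T=\lim N/(\mu a^2)$. For $\alpha\ne\beta$, the scaling variable of the growing phase is therefore $N^{1/\delta}/r$ with
$$\delta=\frac{2}{\min(\gamma-1,\beta)} .$$
For $\alpha=\beta$, $r$ is replaced by $r\ln r$. Numerical collapses had suggested the single value $\delta\approx2$ throughout this phase [6]. That value cannot be asymptotic for any $\gamma>2$, $\beta>1$.

The drift towards homogeneity is slow for realistic parameters. The fits in Ref. [2] place the Metabolic, Music, Proteome and Words networks in the strip $\beta+1<\gamma<\gamma_*$. At those values, the relative width $\sigma_S/\langle k\rangle$ is multiplied at each halving by $2^{\beta/\alpha-1}\approx0.87$–$0.91$. This is compatible with an apparent collapse over a few layers. The fit for the Internet lies in the basin of the hub attractor.

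### B. Weak geometric coupling

For $0<\beta\le1$, Ref. [5] uses $p_{uv}=[1+d_{uv}^\beta/(\hat\mu\kappa_u\kappa_v)]^{-1}$, where $\hat\mu$ depends on $N$. It attributes the homogenization of deep layers to finite size. The next result shows that homogenization occurs however large the network is.

**Theorem 5.** *In this model, let $\langle\kappa\rangle<\infty$ and*
$$D=\frac2r\int_0^{N/2}\Big[1-\exp\big(-\hat\mu r^2\langle\kappa\rangle^2y^{-\beta}\big)\Big]dy .$$
*If $r\to\infty$ and $D\to\infty$, then $\langle k\rangle\sim D$ and $k/\langle k\rangle\to1$ in probability.*

For $\beta<1$, $\hat\mu\propto N^{\beta-1}$ and $r\ll\sqrt N$, the quantity $D$ is asymptotically proportional to $r$. This recovers the exponent $\nu=1$ of Ref. [5].

## V. Discussion

Geometric renormalization does lead to exactly self-similar networks, but they lie outside the $\mathbb S^1$ family. When a few hubs dominate each block, the limit remembers every one of them, together with the microscopic connection law. When links arise from many unlikely pairs, the limit forgets the hidden degrees and keeps only the tail of that law. The critical lines carry a lattice version of each mechanism. Beyond them, only links across block boundaries survive.

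These results are asymptotic and concern the model with a one-dimensional similarity space. They do not cover $\gamma\le2$ or networks with angular communities. They do suggest a test for empirical data. When the fitted parameters satisfy $\gamma>\beta+1$ and $1<\beta<2$, Eq. (6) predicts that the tail of the rescaled degree distribution eventually drops by the factor $2^{1-(\gamma-1)/\beta}$ per halving.

## Appendix A: Methods

Constants $C$ do not depend on $N$ or $r$. The symbols $O_P$ and $o_P$ denote bounds in probability.

### 1. Ranges of blocks

Attach to the pairs of nodes i.i.d. variables $Y_{uv}$ with $\mathbb P(Y>y)=f(y)$, and link $u,v$ when $d_{uv}<\mu\kappa_u\kappa_vY_{uv}$. This standard construction gives the same model. Define
$$R_{IJ}=a^{-2}\max_{u\in I,\,v\in J}\kappa_u\kappa_vY_{uv},\qquad R=R_{01}.$$
These ranges are independent of the positions. Given the hidden degrees they are independent of each other, with tails $P(x;w^I,w^J)$.

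Let $d^-_{IJ}$ and $d^+_{IJ}$ be the smallest and largest distances between members of $I$ and $J$. Since $rL=\mu a^2$,
$$rLR_{IJ}>d^+_{IJ}\ \Longrightarrow\ I\leftrightarrow J\ \Longrightarrow\ rLR_{IJ}>d^-_{IJ}.\tag{A1}$$
Let $R^*_{IJ}$ be independent given the $\xi^I$, with tails $P_*(x;\xi^I,\xi^J)$. These tails are continuous in $x$.

**Lemma 1.** *(i) Every finite subarray of $(R_{IJ})$ converges in law to the corresponding subarray of $(R^*_{IJ})$. (ii) For $0<s<\min(\alpha,\beta)$, we have $\mathbb E[R^s|w^0,w^1]\le C(z_0z_1)^{s/\beta}$ and $\mathbb Ez_0^{s/\beta}\le C$.*

*Proof.* (i) Let $\alpha<\beta$. Since $r\,\mathbb P(w_u>t)\to t^{-\alpha/\beta}$, the largest weights of a block converge jointly in law to those of $\xi$. The bound $\mathbb P(\kappa>t)\le Ct^{-\alpha}$ gives
$$\mathbb E\sum_{u\in I}w_u\mathbf 1\{w_u\le\varepsilon\}\le C\varepsilon^{1-\alpha/\beta}.\tag{A2}$$
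Hence $w^I\to\xi^I$ in law in $\ell^1$, as in Ref. [14]. Because $\varphi$ is continuous and $\varphi(t)/t$ is bounded on bounded intervals, $P(x;\cdot,\cdot)$ is continuous for the $\ell^1$ norm. So the joint distribution functions $\mathbb E\prod[1-P(x_{IJ};w^I,w^J)]$ converge.

Let $\alpha\ge\beta$. Then $z_I\to1$ in probability by the weak law of large numbers, in its truncated form when $\alpha=\beta$ [15]. Also $w^I_1\to0$ in probability, because $ra^{-\alpha}\to0$. As $\varphi(t)\sim t$, the sum in Eq. (2) tends to $x^{-\beta}$ in probability.

(ii) A union bound with $f(y)\le Cy^{-\beta}$ gives $P(x;w,w')\le Czz'x^{-\beta}$. Integrating the minimum of this bound and $1$ proves the first claim.

For the second, split $z_0=z_\le+z_>$ according to whether $\kappa_u\le a$. In all three cases of Eq. (1), $\mathbb Ez_\le=ra^{-\beta}\mathbb E[\kappa^\beta;\kappa\le a]\le C$. Since $s/\beta<1$, subadditivity gives $\mathbb Ez_>^{s/\beta}\le r\,\mathbb E[(\kappa/a)^s;\kappa>a]\le Cra^{-\alpha}\le C$. ∎

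### 2. Positions of blocks

The arc $\Delta_j$ from node $u$ to node $u+j$ is $N$ times a Beta$(j,N-j)$ variable. Therefore
$$\mathbb E\Delta_j=j,\qquad \operatorname{Var}\Delta_j\le j,\qquad \mathbb E\Delta_j^{-s}\le Cj^{-s}\quad(j\ge2s).\tag{A3}$$
Any fixed number of distinct spacings converge in law to independent exponentials of mean one.

Let $\mathcal F$ be the $\sigma$-field generated by all positions and by the hidden degrees in block $0$. Put
$$M=\mathbb E\big[\min(2R,n/L)\,\big|\,w^0\big].$$

**Lemma 2.** *For all parameter values, $k$ is a sum of independent Bernoulli variables given $\mathcal F$. Moreover, $\mathbb E[k|\mathcal F]=LM+e$, where for each $p\ge1$*
$$\mathbb E\big[|e|^p\,\big|\,w^0\big]^{1/p}\le C_p\big(1+\sqrt{LM/r}\big),$$
*and $C_p$ depends only on $p$.*

*Proof.* Given $\mathcal F$, the events $0\leftrightarrow J$ depend on disjoint sets of independent variables. This proves the first claim.

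Let $n^\pm(t)$ count the blocks $J\ne0$ with $d^\pm_{0J}<t$. For $t>N/2$, both counts equal $n-1$. Now let $t\le N/2$.

A block counted by $n^-$ meets the arc of length $t$ after the last node of block $0$, or the arc of length $t$ before its first node. Let these arcs contain $Q_1$ and $Q_2$ nodes.

A block $J\neq0$ is counted by $n^+$ if it lies inside the arc of length $t$ after the first node of block $0$, or inside the arc of length $t$ before its last node. It cannot lie inside both, since $2t\le N$. Let these arcs contain $Q_3$ and $Q_4$ nodes. Then
$$\frac{Q_3+Q_4}{r}-4\le n^+(t)\le n^-(t)\le\frac{Q_1+Q_2}{r}+2 .$$
Each $Q_i$ is Binomial$(N-1,t/N)$, so $\|Q_i-t\|_p\le C_p(1+\sqrt t)$. Thus, for every $t>0$,
$$\Big\|n^\pm(t)-\frac{\min(2t,N)}{r}\Big\|_p\le C_p\Big(1+\frac{\sqrt{\min(2t,N)}}{r}\Big).$$
By Eq. (A1), $\mathbb E[k|\mathcal F]$ lies between the averages of $n^+(rLx)$ and $n^-(rLx)$ over the law of $R$ given $w^0$. Minkowski's and Jensen's inequalities finish the proof. ∎

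For fixed $\mu$ and $\alpha,\beta>1$ we have $L/r\to0$, and $\mathbb EM\le C$ by Lemma 1. In that case $\mathbb E|e|\le C$.

## Appendix B: The phase of growing connectivity

### 1. Proof of Theorem 1

(a) By Lemma 1, $R\to R^*$ in law and $R$ is bounded in $L^s$ for some $s>1$. Hence $\mathbb EM\to\mathbb E\min(2R^*,T)=A(T)$, which is positive and finite. Lemma 2 gives Eq. (4).

(b) If $T=\infty$, fix $B<\infty$ and let $X_F^B$ count only the maps whose image lies within $BL$ blocks of the root. Let $\tau_F^B$ be the integral (5) restricted to $|x_i|\le B$. If $T<\infty$, make no restriction. In both cases $X_F^B/L^h$ is bounded.

Take distinct points $x_0=0,x_1,\dots,x_h$ and the blocks $I_i=\lfloor x_iL\rfloor$. By Eq. (A3) and $L\to\infty$, both $d^\pm_{I_iI_j}/(rL)$ tend to $|x_i-x_j|$ in probability. By Eq. (A1) and Lemma 1(i), the probability that all links required by $F$ are present tends to
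$$\mathbb E\prod_{ij\in F}P_*(|x_i-x_j|;\xi^i,\xi^j).$$
Dominated convergence gives $\mathbb EX_F^B/L^h\to\mathbb E\tau_F^B$.

Now glue several graphs at their roots. The product of their normalized counts differs by $O(1/L)$ from the normalized count of the glued graph, the difference coming from maps that use a block twice. The product of their $\tau^B$ equals $\tau^B$ of the glued graph, by independence given $\xi^0$. So all mixed moments converge. As the variables are bounded, they converge jointly in law.

The same calculation applies to two independent uniform roots. Choices of blocks that overlap contribute $o(1)$, and the ranges on disjoint sets of blocks are independent. The limiting moments therefore factorize. The empirical average of any bounded continuous function of the counts then has vanishing variance, which gives convergence of the empirical distribution.

It remains to remove the restriction when $T=\infty$. Let $k^B$ be the restricted degree. By part (a) and the case of a single edge,
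$$\mathbb E(k-k^B)/L\to2\,\mathbb E(R^*-B)_+,$$
which vanishes as $B\to\infty$. Since the root of $F$ is adjacent to all other vertices,
$$0\le X_F-X_F^B\le h\,k^{h-1}(k-k^B).$$
The variables $k/L$ are tight, and $\tau_F^B\uparrow\tau_F\le K^h$. Letting $B\to\infty$ proves both assertions.

(c) For $\alpha\ge\beta$, $K=2\int_0^\infty(1-e^{-x^{-\beta}})dx=K_0$.

For $\alpha<\beta$, write $R^*=\max_{i,j}(\xi_i\xi_j')^{1/\beta}Y_{ij}$, so that $K=2\,\mathbb E[R^*|\xi]$. The points $(\xi'_j)^{1/\beta}Y_{1j}$ form a Poisson process with on average $y^{-\alpha}\mathbb EY^\alpha$ points above $y$. Twice the mean of their maximum is $c=2\Gamma(1-1/\alpha)(\mathbb EY^\alpha)^{1/\alpha}$. Bounding the rows $i\ge2$ as in Lemma 1(ii), we get
$$c\,\xi_1^{1/\beta}\le K\le c\,\xi_1^{1/\beta}+C\Big(\sum_{i\ge2}\xi_i\Big)^{1/\beta}.$$
The first term has tail asymptotic to $(c/t)^\alpha$.

Write $\xi_i=E_i^{-\beta/\alpha}$, where $E_i$ is a sum of $i$ unit exponentials, and choose $\alpha<s<\min(\beta,2\alpha)$. By subadditivity, the $s$-th moment of the last term is at most
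$$C\sum_{i\ge2}\frac{\Gamma(i-s/\alpha)}{\Gamma(i)}<\infty .$$
Its tail is thus $o(t^{-\alpha})$, and $\mathbb P(K>t)\sim(c/t)^\alpha$. Finally, $\mathbb EY^\alpha=\alpha\int_0^\infty y^{\alpha-1}f(y)dy$. ∎

### 2. Proof of Theorem 2

If $f(y)=1-e^{-y^{-\beta}}$, then $\varphi(t)=t$, and we may take $g=f$ and $\tilde\kappa=z^{1/\beta}$.

Conversely, assume the representation. By Eq. (2), $x^\beta P_*\to zz'$ as $x\to\infty$. So $y^\beta g(y)$ has a limit $c\in(0,\infty)$, and $c\,[\tilde\kappa(\xi)\tilde\kappa(\xi')]^\beta=zz'$ almost surely. It follows that $P_*$ depends only on $zz'x^{-\beta}$.

Put $\pi=\xi/z$ and $\pi'=\xi'/z'$. For each $t>0$, the sum $\sum_{i,j}\varphi(t\pi_i\pi'_j)$ is then almost surely constant. It is continuous for the $\ell^1$ norm, so it is constant on the support of $(\pi,\pi')$.

The support of $\pi$ contains $(\theta,1-\theta,0,\dots)$ for every $\theta\in(1/2,1)$. To see this, fix $B$ such that the points of $\xi$ below $1$ sum to at most $B$ with positive probability. Independently and with positive probability, there are exactly two points above $1$, lying within distance $1$ of $m\theta$ and $m(1-\theta)$. Let $m\to\infty$. The cases $\theta=1/2$ and $\theta=1$ follow because the support is closed.

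Taking $\pi'=(1,0,\dots)$ and comparing $\theta$ with $\theta=1$ gives
$$\varphi(\theta t)+\varphi((1-\theta)t)=\varphi(t).$$
Thus $\varphi$ is additive and continuous, hence linear. Since $\varphi(t)\sim t$, we obtain $\varphi(t)=t$.

For the $\mathbb S^1$ model, let $Z_m(\xi)=\sum_i\xi_i^m$. For $x^\beta>\xi_1\xi'_1$,
$$-\ln(1-P_*)=\sum_{m\ge1}\frac{(-1)^{m-1}}{m}Z_m(\xi)Z_m(\xi')\,x^{-m\beta}.$$
So $P_*$ and $\xi'$ determine every $Z_m(\xi)$. These give $\xi_1=\lim_m Z_m^{1/m}$, and the later points follow by subtraction and induction. ∎

## Appendix C: The phase of bounded connectivity

We prove Theorem 3.

### 1. Distant blocks

Fix $1<s<2$. By Eqs. (A1) and (A3), Lemma 1(ii) and Markov's inequality,
$$\mathbb P(0\leftrightarrow J)\le C\Big(\frac{L}{|J|-1}\Big)^s,\qquad 2\le|J|\le n/2 .\tag{C1}$$
This bound is summable and $L$ is bounded. Convergence of $\langle k\rangle$ will therefore follow from convergence of the individual link probabilities.

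### 2. The critical lines

Here $L=\lambda$ in case (a) and $L=\mu$ in case (b). Let $U,V$ be bounded intervals at positive distance. Given the positions and hidden degrees, the probability that no node with $u/r\in U$ is linked to a node with $v/r\in V$ is $e^{-H(U,V)}$, where
$$H(U,V)=\sum_{u,v}\varphi\big(w_uw_v(rL/d_{uv})^\beta\big).$$
By Eq. (A3) and the ordering of the nodes, $d_{uv}/|u-v|\to1$ in probability, uniformly over these pairs.

In case (a), the measure $\sum_uw_u\delta_{u/r}$ converges locally to Lebesgue measure in probability, and its largest atom in a bounded interval vanishes. Hence
$$H(U,V)\to\lambda^2\int_U\int_V|x-y|^{-2}\,dx\,dy .$$
For unit intervals whose left ends are $j\ge2$ apart, the double integral equals $-\ln(1-j^{-2})$.

In case (b), the points $(u/r,\kappa_u/a)$ converge to the stated Poisson process. The part of $H$ with both weights above $\varepsilon$ converges in law to the corresponding Poisson sum. The rest is small in probability as $\varepsilon\to0$, uniformly in $r$, by Eq. (A2) and the tightness of the total weights. So $H$ converges to the full Poisson sum, jointly for finitely many pairs $(U,V)$.

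Conditional independence of the links now gives the joint limit for non-adjacent blocks in both cases.

For the adjacent blocks $-1$ and $0$, take $V_i=(2^{-i},2^{-i+1})$ and $U_i=-V_i$ for $i=1,\dots,m$. Both limits are dilation invariant. In (a) this is a property of $|x-y|^{-2}dx\,dy$. In (b), the map $(x,\zeta)\mapsto(x/b,\zeta/\sqrt b)$ preserves the intensity and the link probabilities.

In the limit, the events that $U_i$ is linked to $V_i$ are thus independent, with a common probability $p_0>0$. Hence
$$\liminf\mathbb P(-1\leftrightarrow0)\ge1-(1-p_0)^m\quad\text{for every }m.$$
So this probability tends to one, and by the same bound it equals one in the limit graph. Dilation invariance also gives invariance under blocking.

### 3. The broken chain

In case (c), $L\to0$, and Eq. (C1) removes all links between non-adjacent blocks.

Choose $2<s<\min(\alpha,\beta)$. Two nodes whose labels differ by $j$, with $2s\le j\le N/2$, are linked with probability at most
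$$\mathbb E(\mu\kappa\kappa'Y)^s\;\mathbb Ed_{uv}^{-s}\le Cj^{-s}.$$
At most $j$ such pairs straddle a given block boundary. The probability that two adjacent blocks are joined by a link with $j>m$ is therefore $O(m^{2-s})$, uniformly in $r$. The same bound holds on the line.

For $r>2m$, the links with $j\le m$ at different boundaries involve disjoint finite sets of nodes and spacings. These spacings converge to independent exponentials. Letting $r\to\infty$ and then $m\to\infty$ gives independent links of probability $q$.

Clearly $q>0$. On the line, the probabilities $p_{uv}$ of the pairs that straddle a spacing have a sum of finite mean, and each is below one. So $\prod(1-p_{uv})>0$ almost surely, and $q<1$. Under further blocking, each new link is one old boundary link, so the law is unchanged. ∎

## Appendix D: The approach to the homogeneous attractor

### 1. The conditional mean degree

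Assume the hypotheses of Theorem 4. Let $\Phi$ be independent of $z_1$, with $\mathbb P(\Phi>x)=1-e^{-x^{-\beta}}$. Define
$$\Psi(z)=\mathbb E\min\big(2(zz_1)^{1/\beta}\Phi,\;n/L\big).$$
Then $\Psi(z_0)$ is what $M$ becomes when $P$ is replaced by the upper bound in Eq. (3). Differentiating gives
$$\Psi'(z)=\tfrac2\beta\, z^{1/\beta-1}\,\mathbb E\big[z_1^{1/\beta}\Phi;\ 2(zz_1)^{1/\beta}\Phi<n/L\big].$$
Since $z_1\to1$ in $L^1$ and $n/L\to\infty$,
$$\Psi(z)\to K_0z^{1/\beta},\qquad\Psi'(z)\to\frac{K_0}{\beta}z^{1/\beta-1}.\tag{D1}$$
The first limit is uniform on bounded sets, and the second is uniform near $z=1$.

We next show that, for some deterministic $\varepsilon_r\to0$,
$$0\le\Psi(z_0)-M\le\varepsilon_r\,w^0_1\,z_0^{1/\beta-1}\le\varepsilon_rz_0^{1/\beta}.\tag{D2}$$
Put $t=zz'x^{-\beta}$ and $b=w_1w_1'/(zz')\le1$. Every argument of $\varphi$ in Eq. (2) is at most $bt$, and $\ln(1+y)\ge y/(1+y)$. So the sum $H$ in Eq. (2) satisfies
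$$\frac{t}{1+bt}\le H\le t.\tag{D3}$$
For $t\le1/b$ this gives $e^{-H}-e^{-t}\le bt^2e^{-t/2}$. For $t>1/b$ it gives $e^{-H}\le e^{-1/(2b)}\le2b$. In both cases $e^{-H}-e^{-t}\le Cb\min(t^2,1)$. The integral over $x>0$ is therefore at most
$$Cb\,(zz')^{1/\beta}\le C\,w_1z^{1/\beta-1}(w'_1)^{1/\beta}.$$
Finally, $\mathbb E(w_1')^{1/\beta}\to0$, because $w'_1\to0$ in probability and $\mathbb Ew'_1\le1$. This proves Eq. (D2).

### 2. Proof of Theorem 4(a)

We use the classical large-deviation theorem for heavy tails [16]. It states that, for i.i.d. nonnegative $X_i$ whose tail is regularly varying with index below $-1$, and for fixed $y>0$,
$$\mathbb P\Big(\sum_{i\le r}X_i-r\,\mathbb EX_1>yr\Big)\sim r\,\mathbb P(X_1>yr).$$
With $X_i=\kappa_i^\beta$ it gives
$$\mathbb P(z_0>1+y)\sim ra^{-\alpha}y^{-\alpha/\beta}.\tag{D4}$$

Fix a large $B$ and a small $\varepsilon>0$. On the event $z_0\le B$, Eqs. (D1) and (D2) give $M=K_0z_0^{1/\beta}+o(1)$ uniformly. Recall also that $\langle k\rangle\sim K_0L$. Apply Markov's inequality to the error $e$ of Lemma 2, and Chernoff's bound to $k$ given $\mathcal F$. For every $p$ we obtain
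$$\mathbb P\big(z_0\le B,\ |k/\langle k\rangle-z_0^{1/\beta}|>\varepsilon\big)=O(L^{-p}).$$
Since $L$ is a positive power of $r$, this is $o(ra^{-\alpha})$ for large $p$. Up to that error,
$$\mathbb P\big((t+\varepsilon)^\beta<z_0\le B\big)\le\mathbb P(k>t\langle k\rangle)\le\mathbb P\big(z_0>(t-\varepsilon)^\beta\big).$$
Insert Eq. (D4), and let $B\to\infty$ and $\varepsilon\to0$. ∎

### 3. Proof of Theorem 4(b)

Set $c_r=L\Psi(1)$, so that $c_r\sim\langle k\rangle$. We treat $\mathbb E[k|\mathcal F]-c_r$ and $k-\mathbb E[k|\mathcal F]$ in turn.

Suppose first that $\alpha<2\beta$, and put $\eta_r=r^{\beta/\alpha-1}/\langle\kappa^\beta\rangle$. The stable limit theorem [15] gives $S_r=(z_0-1)/\eta_r\to S$ in law, and $w_1^0=O_P(\eta_r)$. By Lemma 2 and Eqs. (D1) and (D2),
$$\mathbb E[k|\mathcal F]-c_r=\sigma_S\big(S_r+o_P(1)\big)+O_P(1).$$

If $\alpha\ge2\beta$, then $\kappa^\beta$ has all moments of order below two. So $z_0-1$ and $w_1^0$ are $O_P(r^{-1/2+\varepsilon})$ for every $\varepsilon>0$. Since $\sqrt L\propto r^{1/\beta-1/2}$ and $\beta>1$, the same estimates give $\mathbb E[k|\mathcal F]-c_r=o_P(\sqrt L)$.

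Now let $p_J=\mathbb P(0\leftrightarrow J|\mathcal F)$. By Eqs. (A1) and (A3) and the proof of Lemma 1(i), $p_{\lfloor xL\rfloor}\to1-e^{-|x|^{-\beta}}$ in probability for each $x\ne0$. As shown in Appendix B, the limiting mean of $L^{-1}\sum_{|J|>BL}p_J$ vanishes as $B\to\infty$. Hence, in probability,
$$\frac1L\sum_Jp_J(1-p_J)\to\int_{\mathbb R}\big(e^{-|x|^{-\beta}}-e^{-2|x|^{-\beta}}\big)dx=K_0(2^{1/\beta}-1).$$
The conditional variance of $k$ thus diverges and is asymptotic to $\sigma_G^2$. By the Berry–Esseen theorem, the law of $(k-\mathbb E[k|\mathcal F])/\sigma_G$ given $\mathcal F$ converges in probability to that of $G$. Since $S_r$ is $\mathcal F$-measurable, the two limits hold jointly and are independent.

Finally, $\sigma_S/\sigma_G$ is asymptotic to a positive constant times $r^{\beta/\alpha+1/\beta-3/2}$. This exponent is positive, zero or negative according as $\gamma$ is below, at or above $\gamma_*$. ∎

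### 4. Proof of Theorem 5

The model is the $\mathbb S^1$ model with hidden degrees $\kappa^{1/\beta}$ and $\mu=\hat\mu^{1/\beta}$. Take $a^\beta=r\langle\kappa\rangle$ and $L=\mu a^2/r$. Then $\mathbb Ez_I=1$, while $z_I\to1$ and $w^I_1\to0$ in probability. Also
$$D=2L\int_0^{n/(2L)}\big(1-e^{-x^{-\beta}}\big)dx .$$
Equation (3) and Jensen's inequality give $L\,\mathbb EM\le D$.

For a lower bound, suppose that $z,z'\ge1-\varepsilon$ and $w_1,w_1'\le\varepsilon$. Put $y=x^{-\beta}$ and $\theta=(1-\varepsilon)^2/(1+\varepsilon)$. For $y\le1/\varepsilon$, Eq. (D3) gives $H\ge\theta y$, and so $P\ge\theta(1-e^{-y})$ by concavity. For $y>1/\varepsilon$, monotonicity gives $P\ge1-e^{-\theta/\varepsilon}$.

Both factors tend to one as $\varepsilon\to0$, so $LM\ge(1-o_P(1))D$. Together with the bound on its mean, this gives $LM/D\to1$ in $L^1$.

By Lemma 2, $\mathbb E|e|\le C(1+\sqrt D)=o(D)$, so $\mathbb E[k|\mathcal F]/D\to1$ in $L^1$. Since $\operatorname{Var}(k|\mathcal F)\le\mathbb E[k|\mathcal F]$ and $D\to\infty$, we conclude that $k/D\to1$ in $L^1$. ∎

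## References

[1] L. P. Kadanoff, Physics **2**, 263 (1966).

[2] G. García-Pérez, M. Boguñá, and M. Á. Serrano, *Multiscale unfolding of real networks by geometric renormalization*, arXiv:1706.00394; Nat. Phys. **14**, 583 (2018).

[3] M. Á. Serrano, D. Krioukov, and M. Boguñá, Phys. Rev. Lett. **100**, 078701 (2008).

[4] M. Zheng, G. García-Pérez, M. Boguñá, and M. Á. Serrano, Proc. Natl. Acad. Sci. USA **118**, e2018994118 (2021).

[5] J. van der Kolk, M. Boguñá, and M. Á. Serrano, *Renormalization of networks with weak geometric coupling*, arXiv:2403.12663.

[6] D. Chen, H. Su, X. Wang, G.-J. Pan, and G. Chen, *Finite-size scaling of geometric renormalization flows in complex networks*, arXiv:2001.09875.

[7] A. Gabrielli, D. Garlaschelli, S. P. Patil, and M. Á. Serrano, Nat. Rev. Phys. **7**, 203 (2025).

[8] R. Jankowski, P. Almagro-Blanco, M. Boguñá, M. Weber, and M. Á. Serrano, arXiv:2607.27767.

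[9] E. Garuccio, M. Lalli, and D. Garlaschelli, Phys. Rev. Research **5**, 043101 (2023).

[10] L. Avena, D. Garlaschelli, R. S. Hazra, and F. den Hollander, *Renormalisation of inhomogeneous random graphs*, arXiv:2607.12459.

[11] J. Ding and A. Sly, *Distances in critical long range percolation*, arXiv:1303.3995.

[12] J. Bäumler, *Distances in $1/|x-y|^{2d}$ percolation models for all dimensions*, arXiv:2208.04800.

[13] P. Deprez and M. V. Wüthrich, Commun. Math. Stat. **7**, 269 (2019).

[14] R. LePage, M. Woodroofe, and J. Zinn, Ann. Probab. **9**, 624 (1981).

[15] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Secs. VII.7 and XVII.5.

[16] S. V. Nagaev, Ann. Probab. **7**, 745 (1979); D. B. H. Cline and T. Hsing, *Large deviation probabilities for sums of random variables with heavy or subexponential tails*, arXiv:2211.16340.
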